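# Free commutative integro-differential algebras over arbitrary rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Guo and Zheng gave a basis of the free commutative integro-differential algebra of weight λ on a set. Their theorem requires the ground ring to contain ℚ. We treat every commutative ring and every weight. The free algebra is always a free module, with a basis defined over ℤ[λ]. We give closed-form monomial bases when λ is nilpotent or invertible, and determine exactly when the algebra is free over the ring of differential polynomials. We also show that it always embeds in Hurwitz series, with a sharp bound on the number of coefficients needed to test for zero.

## 1. Introduction

Rings and algebras are commutative and unital. Fix a ring $k$, an element $\lambda\in k$ and a nonempty set $X$. An *integro-differential algebra of weight $\lambda$* is a $k$-algebra with linear operators $d,P$ such that
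$$d(1)=0,\qquad d(uv)=d(u)v+u\,d(v)+\lambda\, d(u)d(v),\qquad dP=\mathrm{id},$$
$$P(uv)=uP(v)-P(d(u)P(v))-\lambda P(d(u)v).\tag{1}$$
Let $F=F_{k,\lambda}(X)$ be the free such algebra on $X$. It is an algebra over the ring of differential polynomials $A=k[x^{(n)}:x\in X,\ n\ge0]$. It is a quotient of the free differential Rota–Baxter algebra $\bigoplus_{m\ge0}A^{\otimes(m+1)}$, through
$$a_0\otimes\dots\otimes a_m\mapsto a_0P(a_1P(\cdots P(a_m)\cdots)).$$

### Previous results

The main theorem of Gao, Guo and Zheng [GGZ] says that
$$A\oplus\bigoplus_{m\ge0}A\otimes A_f^{\otimes m}\otimes A\longrightarrow F\tag{2}$$
is bijective, where $A_f$ is a complement of $dA$ spanned by "functional" monomials. Guo, Regensburger and Rosenkranz [GRR] construct the free object on any *regular* differential algebra. Regularity requires the kernel and image of $d$ to have complements. Raab and Regensburger [RR] extend that construction, in weight zero, to non-multiplicative evaluations, again assuming regularity. Noncommutative analogues are treated in [GGR, LQQZ].

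Raab and Regensburger [RR, Remark 7] point out that $A$ is not regular for $k=\mathbb Z$ and $\lambda=0$, so their construction does not apply there. They also note that [GGZ] needs the unstated hypothesis $\mathbb Q\subseteq k$. Indeed, in weight zero,
$$x^2P(1)-P(x^2)=2P(xx'P(1)).$$
Thus (2) is not bijective over $\mathbb F_2$ or over $\mathbb Z$, whichever monomials span $A_f$.

### New results

A *letter* is a monomial in $X$, possibly $1$. A *word* is a sequence $w=[a_1|\cdots|a_m]$ of $m\ge0$ letters. Let $a^{\langle n\rangle}\in A$ be obtained from the letter $a$ by replacing each $x$ by $x^{(n)}$. Put
$$I_n(w)=P\big(a_1^{\langle n\rangle}P(a_2^{\langle n\rangle}\cdots P(a_m^{\langle n\rangle})\cdots)\big),\qquad I_n(\varnothing)=1.$$
In each of three cases we specify allowed letters and *blocks*.

- **(N)** $\lambda$ is nilpotent, for example $\lambda=0$. The allowed letters are $1$ and the elements of $X$. The blocks are $[1]$ and $[x|1]$ for $x\in X$.
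- **(U)** $\lambda$ is a unit. All letters are allowed. The blocks are $[1]$ and $[a|1]$ for $a\ne1$.
- **(Q)** $\mathbb Q\subseteq k$. All letters are allowed. Fix a total order on $X$. The blocks are $[x_1|\cdots|x_s|1]$ with $s\ge0$ and $x_1\le\dots\le x_s$ in $X$.

A word in allowed letters is *reducible* if it is a concatenation of zero or more blocks, and *irreducible* otherwise. In cases (N) and (U), irreducible means that the last letter differs from $1$, or that two adjacent letters both differ from $1$.

**Theorem A.** *In each of the cases (N), (U), (Q), the following elements form an $A$-basis of $F$:*
$$I_0(w)\ \ (w\text{ any word in allowed letters}),\qquad I_n(w)\ \ (n\ge1,\ w\text{ irreducible}).$$

Multiplying by the monomials of $A$ gives a $k$-basis consisting of differential Rota–Baxter monomials, as in [GGZ]. For the weights $0$ and $\pm1$ this basis is valid over every ring. For example, over $\mathbb Z$ in weight zero,
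$$P(xx'P(1))=x^2P(1)-xP(x)-P(x'P(x'P(1))).$$
Case (Q) gives a different basis in the range already known. We include it because its proof is needed below.

A description of the shape (2) makes $F$ a free $A$-module. The next theorem says exactly when $F$ has this property.

**Theorem B.** *The following are equivalent.*

1. *$F$ is a free $A$-module.*
2. *$F$ is a projective $A$-module.*
3. *For every prime $p$ there is $n\ge0$ with $\lambda^n\in\lambda^{n+1}k+pk$.*

Condition 3 holds for every weight over a field, over $\mathbb Z$, or over the ring of integers of a number field. It fails for an indeterminate weight over $\mathbb Z[\lambda]$ or $\mathbb F_p[\lambda]$.

The remaining theorems have no hypothesis on $k$ or $\lambda$. Let $E=\mathrm{id}-Pd$ be the evaluation. We will see that $E(F)$ is the polynomial ring $C=k[e_{x,n}]$ in the elements $e_{x,n}=E(x^{(n)})$. Let $F_{r,m}$ be the span of the elements $a_0P(a_1\cdots P(a_l)\cdots)$ with $l\le m$, where the $a_i$ are monomials of $A$ whose degrees sum to $r$.

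**Theorem C.** *An element $f\in F$ is zero if and only if all its Taylor coefficients $E(d^jf)\in C$ vanish. For $f\in F_{r,m}$ it suffices to check $0\le j\le m2^r$. This bound is sharp whenever $k$ is a domain and $|X|\ge r$.*

The bound is independent of the ring, the weight, and the orders of the derivatives occurring in $f$.

**Theorem D.** *$F$ is a free $k$-module. More precisely, let $\Lambda=\mathbb Z[\lambda]$ with $\lambda$ an indeterminate. Then $F_{\Lambda,\lambda}(X)$ has a basis, computable in each multidegree, that specializes to a basis for every ring and every weight.*

The basis in Theorem D is defined recursively. We do not claim that it consists of monomials.

All four proofs start from a description of $F$ as a direct limit of free Rota–Baxter algebras. This replaces both Gröbner–Shirshov bases and the choice of a complement of $dA$.

## 2. The free algebra as a direct limit

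A *Rota–Baxter algebra* over a $k$-algebra $K$ is a $K$-algebra with a $K$-linear operator $P$ satisfying
$$P(f)P(g)=P(fP(g))+P(P(f)g)+\lambda P(fg).\tag{3}$$
We use the following theorem of Guo and Keigher [GK1]. The free Rota–Baxter $K$-algebra on a set $Y$ has the $K$-basis $a_0P(a_1\cdots P(a_m)\cdots)$, where $m\ge0$ and the $a_i$ are monomials in $Y$.

In an integro-differential algebra, (1) with $u=P(f)$ gives (3). Equation (1) also shows that $P$ is linear over $\ker d$ and that $\operatorname{im}P$ is an ideal. Hence $E$, the projection onto $\ker d$ along $\operatorname{im}P$, is an algebra homomorphism.

Take indeterminates $e_{x,i}$. Put $C_n=k[e_{x,i}:x\in X,\ i<n]$ and $C=\bigcup_n C_n$. Let $B_n$ be the free Rota–Baxter $C_n$-algebra on symbols $x^{(n)}$, $x\in X$. Define homomorphisms of Rota–Baxter $C_n$-algebras
$$\varphi_n:B_n\to B_{n+1},\qquad x^{(n)}\mapsto e_{x,n}+P(x^{(n+1)}).$$
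These maps need not be injective.

**Proposition 1.** *$F=\varinjlim B_n$. Under this identification $\ker d=C$, $d^nx=x^{(n)}$ and $E(x^{(n)})=e_{x,n}$.*

*Proof.* Let $B=\varinjlim B_n$. By the Guo–Keigher basis, $P$ is injective on $B_n$ and the sum $G_n=C_n\oplus P(B_n)$ is direct. By (3), $G_n$ is a Rota–Baxter subalgebra of $B_n$. Hence $\varphi_n(B_n)\subseteq G_{n+1}$. It follows that
$$B=\varinjlim G_n=C\oplus P(B),$$
and that $P$ is injective and $C$-linear on $B$.

Define $d(c+Pf)=f$. For $u=c+Pf$ and $v=c'+Pg$, identity (3) gives
$$uv=cc'+P(fv+ug+\lambda fg).$$
This is the Leibniz rule. Identity (1) holds for $u\in C$ by linearity and for $u\in P(B)$ by (3). So $B$ is an integro-differential algebra. It satisfies $dx^{(n)}=x^{(n+1)}$ and $Ex^{(n)}=e_{x,n}$, and is therefore generated by the elements $x=x^{(0)}$.

Let $R$ be an integro-differential algebra with chosen elements $r_x$. The assignment $e_{x,i}\mapsto Ed^ir_x$ makes $R$ a Rota–Baxter $C$-algebra. The maps $B_n\to R$ given by $x^{(n)}\mapsto d^nr_x$ are compatible, since $\mathrm{id}=E+Pd$. Their limit commutes with $P$ and sends $C$ into $\ker d$. It therefore commutes with $d$. ∎

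Consequently $F$ is flat over $k$, and its formation commutes with every base change $k\to k'$. It is graded by multidegrees $\alpha\in\mathbb N^{(X)}$, where $x^{(i)}$ and $e_{x,i}$ have the multidegree of $x$, and $d,P$ preserve multidegree. We write $|\alpha|=\sum\alpha_x$ for the total degree, and $\alpha!=\prod\alpha_x!$.

We next describe the $A$-module structure. The elements $I_n(w)\in B_n$ form a $k$-basis of a subalgebra $Q_n$, and $G_n$ is the polynomial ring $Q_n[e_{x,i}:i<n]$. For $i<n$, the image of $x^{(i)}$ in $G_n$ is
$$e_{x,i}+\sum_{i<j<n}e_{x,j}P^{j-i}(1)+P^{n-i}(x^{(n)}).$$
This is a unitriangular affine change of variables over $Q_n$. So $G_n$ is free over $A_n=k[x^{(i)}:i<n]$, with basis $\{I_n(w)\}$. Therefore
$$F=\varinjlim\ A\otimes_{A_n}G_n\tag{4}$$
is a flat $A$-module.

Let $A^+\subset A$ and $A_n^+\subset A_n$ be the ideals generated by the variables. Put $\bar F=F/A^+F$.

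**Lemma 2.** *Let $\mathfrak n$ be a nilpotent ideal of $k$, and let $\mathfrak a=A^++\mathfrak nA$. Let $L$ be a nonnegatively graded $A$-module. A degree-preserving $A$-linear map $L\to F$ that is bijective modulo $\mathfrak a$ is bijective.*

*Proof.* A nonnegatively graded module $M$ with $M=\mathfrak aM$ is zero, as one sees from its lowest nonzero degree. This applies to the cokernel, so the map is surjective. Since $F$ is flat, the kernel $M$ satisfies $M/\mathfrak aM=\ker(L/\mathfrak aL\to F/\mathfrak aF)=0$. Hence $M=0$. ∎

## 3. Monomial bases

Let $T$ be the free $k$-module on all words. We extend the bar notation multilinearly to denote concatenation. For $x\in X$, let $D_x$ be the derivation of $T$, with respect to concatenation, given on letters by
$$D_x[a]=[x|a]+\lambda[xa].$$
For a letter $a=x_1\cdots x_s$, with its factors in any fixed order, put $D_a=D_{x_1}\cdots D_{x_s}$. In particular $D_1=\mathrm{id}$. Define a linear map $\psi:T\to T$ by
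$$\psi(\varnothing)=\varnothing,\qquad \psi[w|a]=(-1)^{\deg a}D_a[\psi(w)|1].$$

**Lemma 3.** *We have $\bar F=\varinjlim(T\xrightarrow{\psi}T\xrightarrow{\psi}\cdots)$, where the word $w$ in the $n$-th copy of $T$ represents $I_n(w)$.*

*Proof.* By (4), $\bar F$ is the direct limit of the modules $G_n/A_n^+G_n\cong T$. We compute the transition maps inside $B_{n+1}$.

Put $u_x=\varphi_n(x^{(n)})$. For a word $v=[b_1|\cdots|b_l]$ and $g\in B_{n+1}$, set
$$J_v(g)=P\big(b_1^{\langle n+1\rangle}P(\cdots P(b_l^{\langle n+1\rangle}g)\cdots)\big),\qquad J_\varnothing(g)=g,$$
and extend linearly in $v$. Define $J'_v$ in the same way, with $u_x$ in place of $x^{(n+1)}$. By (3),
$$P(u_xg)=u_xP(g)-P(x^{(n+1)}P(g))-\lambda P(x^{(n+1)}g).$$
Induction on the length of $v$ gives
$$J_v(u_xg)=u_xJ_v(g)-J_{D_xv}(g).$$
For nonempty $v$, the term $u_xJ_v(g)$ lies in $A_{n+1}^+G_{n+1}$.

We claim that $J'_w(g)\equiv J_{\psi(w)}(g)$ modulo $A_{n+1}^+G_{n+1}$, for all $g$. This is clear for $w=\varnothing$. If it holds for $w$, then
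$$J'_{[w|a]}(g)=J'_w\big(P(a(u)g)\big)\equiv J_{[\psi(w)|1]}(a(u)g)\equiv J_{\psi[w|a]}(g).$$
Taking $g=1$ gives $\varphi_n(I_n(w))\equiv I_{n+1}(\psi(w))$. ∎

For a word $v=[b_1|\cdots|b_l]$, put
$$o(v)=\#\{i:b_i=1\},\qquad h(v)=\sum_i\deg(b_i)\cdot\#\{j<i:b_j=1\}.$$
The *height* of $v$ is $(o(v),h(v))\in\mathbb N^2$. Heights are ordered lexicographically, which is a well-ordering.

For a word $u$ without the letter $1$, put $x*u=D_xu+[u|x]$. This is a combination of words without the letter $1$, and
$$D_x[u|1]=[x*u\,|\,1]+\lambda[u|x].\tag{5}$$
For $a=x_1\cdots x_s$ put $a^*=x_1*(\cdots*(x_s*\varnothing))$, so that $1^*=\varnothing$. The operation $x*$ either inserts $x$ as a new letter, or multiplies an existing letter by $x$ with coefficient $\lambda$. Hence, if $a\neq1$ has multidegree $\alpha$:

- the letters of each word in $a^*$ have product $a$;
- the one-letter word $[a]$ has coefficient $\lambda^{s-1}$;
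- each rearrangement of $[x_1|\cdots|x_s]$ has coefficient $\alpha!$.

**Lemma 4.** *All words in $[a_1^*|1|\cdots|a_m^*|1]$ have the same height, and*
$$\psi[a_1|\cdots|a_m]=\pm[a_1^*|1|\cdots|a_m^*|1]+(\text{words of smaller height}).$$

*Proof.* Step $j$ in the computation of $\psi$ appends a letter $1$ and applies $\pm D_{a_j}$. No $D_x$ increases $o$. So every resulting word has $o\le m$. The terms with $o=m$ are obtained by always discarding the second term in (5).

After step $j$, the retained words have the form $[u_1|1|\cdots|u_j|1]$, with no letter $1$ in any $u_i$. During that step each factor $x$ of $a_j$ acts by $x*$ on one segment $u_i$ with $i\le j$. At the end,
$$h=\sum_i(i-1)\deg u_i\le\sum_j(j-1)\deg a_j.$$
Equality holds exactly when, for each $j$, every factor of $a_j$ has acted on segment $j$. These terms sum to $\pm[a_1^*|1|\cdots|a_m^*|1]$. ∎

**Proof of Theorem A.** In case (N), assume first that $\lambda=0$. Let $T'\subseteq T$ be spanned by the words in allowed letters. Then $\psi(T)\subseteq T'$, because for $\lambda=0$ the operator $D_x$ only inserts the letter $x$. In the other cases $T'=T$. So Lemma 3 holds with $T'$ in place of $T$.

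For each allowed letter $a$, there is exactly one block $\beta(a)$ whose letters have product $a$. Put
$$\theta[a_1|\cdots|a_m]=[\beta(a_1)|\cdots|\beta(a_m)].$$
Each block contains the letter $1$ exactly once, at its end. So $\theta$ is a bijection from the words in allowed letters onto the reducible words.

For $w=[a_1|\cdots|a_m]$, the only reducible word in $[a_1^*|1|\cdots|a_m^*|1]$ is $\theta(w)$. Its coefficient is $1$ in case (N), a power of $\lambda$ in case (U), and a product of factorials in case (Q). In each case it is a unit. By Lemma 4,
$$\psi(w)=(\text{unit})\,\theta(w)+(\text{reducible words of smaller height})+(\text{irreducible words}).$$
Thus $\psi|_{T'}$, followed by projection onto the span of the reducible words, is triangular with unit diagonal. It is therefore bijective. Hence $\psi|_{T'}$ is injective and
$$T'=\psi(T')\oplus\operatorname{span}\{\text{irreducible words}\}.$$
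By Lemma 3, the stated elements form a $k$-basis of $\bar F$. By Lemma 2 with $\mathfrak n=0$, they form an $A$-basis of $F$.

For nilpotent $\lambda$, apply the weight-zero result over $k/\lambda k$, and then Lemma 2 with $\mathfrak n=\lambda k$. ∎

The map $\psi$ preserves multidegree. If all $\alpha_x\le1$, the factorials arising in multidegree $\alpha$ in case (Q) all equal $1$. That argument then works over any ring, and gives the following.

**Lemma 5.** *For all $k$ and $\lambda$, the component $\bar F_\alpha$ is a free $k$-module whenever all $\alpha_x\le1$.* ∎

## 4. Proof of Theorem B

The implication 1 ⇒ 2 is trivial.

**2 ⇒ 3.** By base change we may assume $pk=0$. Then
$$d(u^p)=\sum_{i\ge1}\binom pi\lambda^{i-1}u^{p-i}(du)^i=\lambda^{p-1}(du)^p.$$
So (1) gives
$$P\big((x^{(n)})^pg\big)\equiv-\lambda^{p-1}P\big((x^{(n+1)})^p(Pg+\lambda g)\big)\pmod{A^+F}.$$
By iteration, the class $z$ of $P(x^p)$ lies in $\lambda^n\bar F$ for every $n$.

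By hypothesis, $\bar F$ is a direct summand of a free $k$-module. Let $\mathfrak c$ be the ideal generated by the coordinates of $z$ in that free module. Then $\mathfrak c\subseteq\lambda^nk$ for all $n$. Projecting back to $\bar F$ shows that $z\in\mathfrak c\bar F$.

Thus $z$ vanishes after base change to $k'=(k/\mathfrak c)[\lambda^{-1}]$. But over $k'$ the element $P(x^p)=I_0[x^p]$ belongs to the basis of Theorem A, case (U). Hence $k'=0$. For some $n$ we therefore have $\lambda^n\in\mathfrak c\subseteq\lambda^{n+1}k$.

**3 ⇒ 1.** Fix a multidegree $\alpha$. Put $q=\alpha!$ and $N=\bar F_\alpha$. We show that $N$ is projective by proving that, for every $k$-module $M$, multiplication by $q$ on $\operatorname{Ext}_k^1(N,M)$ is both zero and surjective.

*Multiplication by $q$ is zero.* We use polarization. Choose a map $\pi:Y\to X$ whose fibre over $x$ has $\alpha_x$ elements. Substitute $x\mapsto\sum_{\pi(y)=x}y$, take the component of degree one in every $y\in Y$, and then substitute $y\mapsto\pi(y)$. This multiplies every monomial $a_0P(a_1\cdots P(a_m))$ of multidegree $\alpha$ by $q$. All three maps descend to the quotients by $A^+F$. By Lemma 5, $q\cdot\mathrm{id}_N$ therefore factors through a free module. So $q$ kills $\operatorname{Ext}^1_k(N,M)$.

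*Multiplication by $q$ is surjective.* For each prime $p$, condition 3 gives a relation $\lambda^{n_p}(1-c_p\lambda)\in pk$. Multiply these relations over the prime factors of $q$, with multiplicity. This gives $\lambda^n(1-c\lambda)\in qk$ for some $n$ and $c$.

By the Chinese remainder theorem, $k/qk$ is the product of a ring in which $\lambda$ is nilpotent and a ring in which $\lambda$ is a unit. By Theorem A, $N/qN$ is projective over $k/qk$. Since $N$ is flat, every module $M'$ killed by $q$ satisfies
$$\operatorname{Ext}^i_k(N,M')=\operatorname{Ext}^i_{k/qk}(N/qN,M')=0\qquad(i\ge1).$$
Apply this to the kernel and cokernel of $q:M\to M$. The long exact sequences show that both maps
$$\operatorname{Ext}^1_k(N,M)\to\operatorname{Ext}^1_k(N,qM)\to\operatorname{Ext}^1_k(N,M)$$
are surjective. Their composite is multiplication by $q$.

Thus every $\bar F_\alpha$ is projective. Choose a graded $k$-linear section $\bar F\to F$. By Lemma 2, it induces an isomorphism $A\otimes_k\bar F\cong F$.

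It remains to show that $\bar F$ is free. Put $\kappa=\max(|X|,\aleph_0)$. By Lemma 5 and its proof, the part of $\bar F$ of total degree at most one is free of rank $\kappa$. The remaining part $N'$ is projective and generated by at most $\kappa$ elements. Eilenberg's swindle gives $\bar F\cong k^{(\kappa)}\oplus N'\cong k^{(\kappa)}$. ∎

## 5. Proof of Theorem C

For a $k$-algebra $K$, let $H(K)$ be the algebra of $\lambda$-Hurwitz series [GK3]. Its elements are formal sums $f=\sum_{j\ge0}f_jt_j$ with $f_j\in K$, and its product is
$$(fg)_n=\sum_{i=0}^n\sum_{j=0}^{n-i}\binom ni\binom{n-i}j\lambda^if_{n-j}g_{i+j}.$$
It is an integro-differential algebra with $dt_j=t_{j-1}$, $dt_0=0$ and $Pt_j=t_{j+1}$ [GRR, Proposition 3.2].

The homomorphism $\tau:F\to H(C)$ with $\tau(x)=\sum_je_{x,j}t_j$ fixes $C$. Hence
$$\tau(f)=\sum_jE(d^jf)\,t_j.$$
Steps 1–3 show that $\tau$ is injective. Steps 4–5 give the bound and its sharpness.

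### Step 1: λ is a unit

This is the argument behind Rota's standard Baxter algebra [Ro, GK2]. The map $\sigma=\mathrm{id}+\lambda d$ is an algebra endomorphism of $F$, and
$$E\sigma^jP(g)=\lambda\sum_{i<j}E\sigma^i(g).$$
Suppose $\tau(f)=0$. By Proposition 1 we can write $f=\sum_wc_wI_n(w)$, for some $n$, with $c_w\in C_n$. The elements
$$y_{x,i}=E\sigma^ix^{(n)}=\sum_{l\le i}\binom il\lambda^le_{x,n+l}$$
are algebraically independent over $C_n$, by triangularity.

If some $c_w\ne0$, let $m$ be the least length of such a word. Writing $y_i=(y_{x,i})_{x\in X}$, we get
$$0=E\sigma^mf=\lambda^m\sum_{w=[a_1|\cdots|a_m]}c_w\,a_1(y_{m-1})\cdots a_m(y_0).$$
Distinct words give distinct monomials, a contradiction. Hence $f=0$.

### Step 2: λ = 0

Over $\mathbb R$ this step amounts to the uniqueness of Chen–Fliess series [Fl]. The following argument works over any ring.

Let $T'$ be the span of the words with letters in $\{1\}\cup X$. In weight zero, the $C_n$-span of $I_n(T')$ is a Rota–Baxter subalgebra of $B_n$, so it contains $\varphi_{n-1}(B_{n-1})$. Every $f\in F$ is therefore of the form $I_n(\xi)$ for some $n$ and some $\xi\in C_n\otimes T'$.

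For a $C_n$-algebra $K$ and $u\in H(K)^X$, let $I(\xi;u)$ be the result of substituting $u_x$ for $x^{(n)}$ in $I_n(\xi)$. Call $\xi$ *null* if $I(\xi;u)=0$ for all $K$ and $u$. If $\tau(f)=0$, then $\xi$ is null, because the coefficients of the series $\tau(x^{(n)})$ are independent indeterminates over $C_n$.

We show that a null $\xi$ is zero, by induction on its maximal word length. Write
$$\xi=c\,\varnothing+[1|\eta]+\sum_x[x|\xi_x].$$
Applying $E$ and $d$ to $I(\xi;u)=0$ gives $c=0$ and
$$I(\eta;u)+\sum_xu_xI(\xi_x;u)=0.\tag{6}$$
Fix $x$ and $u$. Over $K[\epsilon]/(\epsilon^2)$, replace $u_x$ by $u_x+\epsilon t_\nu$ in (6), and take the coefficient of $\epsilon$. This gives
$$I(\xi_x;u)\,t_\nu+L(t_\nu)=0\qquad\text{for all }\nu\ge0.\tag{7}$$
The operator $L$ is independent of $\nu$. It is a finite sum of composites of $P$ and multiplication operators, and each composite contains at least one $P$.

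Now $t_it_\nu=\binom{\nu+i}it_{\nu+i}$, whereas $Pt_\nu=t_{\nu+1}$. Fix $j$. The coefficient of $t_{\nu+j}$ in $L(t_\nu)$ is thus a fixed $K$-linear combination of integer-valued polynomials in $\nu$ of degree less than $j$. The coefficient of $t_{\nu+j}$ in the first term of (7) is $\binom{\nu+j}jI(\xi_x;u)_j$.

Taking the $j$-th finite difference in $\nu$ gives $I(\xi_x;u)_j=0$. So every $\xi_x$ is null, and by (6) so is $\eta$. By induction, $\xi=0$.

### Step 3: arbitrary k and λ

Let $F_\Lambda$ and $C_\Lambda$ denote $F$ and $C$ over $\Lambda=\mathbb Z[\lambda]$. For a $\Lambda$-module $M$, the Taylor coefficients define a natural map
$$\tau_M:M\otimes_\Lambda F_\Lambda\to\prod_{j\ge0}M\otimes_\Lambda C_\Lambda.$$
Both sides are exact functors of $M$, because $F_\Lambda$ and $C_\Lambda$ are flat. So injectivity of $\tau_M$ passes to submodules and to extensions.

In a field, $\lambda$ is zero or a unit. By Steps 1 and 2, $\tau_M$ is injective when $M$ is the fraction field of $\Lambda/\mathfrak p$, for any prime ideal $\mathfrak p$. Hence it is injective for $M=\Lambda/\mathfrak p$. Since $\Lambda$ is Noetherian, every finitely generated module has a finite filtration with quotients of this form. So $\tau_M$ is injective for finitely generated $M$.

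For general $M$, an element of $\ker\tau_M$ comes from a finitely generated submodule $M'$. The target of $\tau_{M'}$ embeds in that of $\tau_M$, so the element is zero. Taking $M=k$ shows that $\tau$ is injective.

### Step 4: the bound

Let $Z=k[z_1,\dots,z_r]$ and $[r]=\{1,\dots,r\}$. For $a\in Z$ put $\varepsilon(a)=\sum_j a^jt_j\in H(Z)$. This is the unique series with constant term $1$ that satisfies $d\varepsilon(a)=a\varepsilon(a)$.

Write $a\oplus b=a+b+\lambda ab$. The Leibniz rule gives $\varepsilon(a)\varepsilon(b)=\varepsilon(a\oplus b)$ and
$$\big(d-(a\oplus b)\big)(\varepsilon(a)g)=(1+\lambda a)\,\varepsilon(a)\,(d-b)g.\tag{8}$$
For $S\subseteq[r]$, let $z_S$ be the $\oplus$-sum of the $z_i$ with $i\in S$.

Let $f=a_0P(a_1\cdots P(a_l))$ be one of the monomials spanning $F_{r,m}$. List its occurrences of variables as $x_1^{(n_1)},\dots,x_r^{(n_r)}$, with repetitions allowed. Replacing the $i$-th occurrence by $\varepsilon(z_i)$ gives a series
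$$\tilde f=\varepsilon(z_{S_0})P\big(\varepsilon(z_{S_1})\cdots P(\varepsilon(z_{S_l}))\big),\qquad [r]=S_0\sqcup\dots\sqcup S_l,\tag{9}$$
where some $S_i$ may be empty. By (8) and induction on $l$, it is killed by $\prod_{i=0}^l(d-z_{S_0\cup\dots\cup S_i})$. Hence it is killed by
$$(d-z_{[r]})\prod_{S\subseteq[r]}(d-z_S)^m=\sum_{i=0}^{m2^r+1}\chi_i\,d^i.$$
This operator is monic and independent of $f$, and its coefficients $\chi_i$ are symmetric polynomials.

Let $V$ be the $k$-span of the $e_{x,j}$. Let $z_i$ act on $V^{\otimes r}$ by $e_{x,j}\mapsto e_{x,j+1}$ in the $i$-th factor. Symmetric polynomials commute with permutations of the factors. They therefore act on $\operatorname{Sym}^rV\subset C$, compatibly with the quotient map $\rho:V^{\otimes r}\to\operatorname{Sym}^rV$. By multilinearity in the $r$ occurrences,
$$E(d^jf)=\rho\big(\tilde f_j\cdot(e_{x_1,n_1}\otimes\dots\otimes e_{x_r,n_r})\big).$$
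Consequently every $f\in F_{r,m}$ satisfies the monic recurrence
$$\sum_{i=0}^{m2^r+1}\chi_i\cdot E(d^{i+j}f)=0\qquad(j\ge0).\tag{10}$$
If the Taylor coefficients of $f$ with $j\le m2^r$ vanish, then all of them vanish, and $f=0$ by Step 3.

### Step 5: sharpness

Let $k$ be a domain, and let $x_1,\dots,x_r\in X$ be distinct. Identify $\prod_ie_{x_i,\nu_i}$ with $\prod_iz_i^{\nu_i}$. Then $\tau$ maps the part of $F_{r,m}$ that is multilinear in $x_1,\dots,x_r$ onto the $Z$-module $W$ spanned by the series (9) with $l\le m$.

The module $W$ contains $\varepsilon(z_{[r]})t_j$ for $j\le m$. For a proper subset $S\subset[r]$ with complement $S'$, and for $j\le m$, it also contains
$$z_{S'}^j\,\varepsilon(z_S)P^j(\varepsilon(z_{S'}))=\varepsilon(z_{[r]})-\sum_{i<j}z_{S'}^i\,\varepsilon(z_S)t_i.$$
So $W$ contains a nonzero multiple of $\varepsilon(z_S)t_i$ for each $i<m$.

By (8), the series $\varepsilon(z_S)t_i$ form Jordan chains for $d$, up to nonzero scalars, with distinct eigenvalues $z_S$. They are therefore linearly independent over the fraction field of $Z$. Thus $W$ has rank at least
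$$(m+1)+(2^r-1)m=m2^r+1.$$
Hence some nonzero element of $W$ has zero coefficients for all $j<m2^r$. This completes the proof of Theorem C. ∎

**Corollary 6 (completeness of the axioms).** *Consider an expression with integer coefficients built from variables, sums, products, $d$ and $P$.*

1. *If it vanishes on $\mathbb Q[t]$ with $d=d/dt$ and $P=\int_0^t$, then it is zero in $F_{\mathbb Z,0}(X)$.*
2. *If it vanishes on integer sequences with $(df)(n)=f(n+1)-f(n)$ and $(Pf)(n)=\sum_{i<n}f(i)$, then it is zero in $F_{\mathbb Z,1}(X)$.*

*Proof.* Substitute finite sums $x=\sum_ic_{x,i}P^i(1)$ with $c_{x,i}\in\mathbb Z$. This specializes $e_{x,i}$ to $c_{x,i}$. So each Taylor coefficient is an integer polynomial vanishing at all integer points, and is therefore zero. Apply Theorem C. ∎

## 6. Proof of Theorem D

By base change it suffices to work over $\Lambda$. Fix a multidegree $\alpha$. Enumerate by $\mathbb N$ the pairs $(\mu,j)$, where $\mu$ is a monomial of $C$ of multidegree $\alpha$ and $j\ge0$. By Theorem C, taking the coefficients of the $\mu t_j$ in $\tau(f)$ identifies $F_\alpha$ with a countable submodule $M\subseteq\Lambda^{\mathbb N}$. This submodule has two properties.

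**(a)** $M$ contains the unit vectors $u_0,u_1,\dots$, because $\tau(\mu P^j(1))=\mu t_j$.

**(b)** If all coordinates of $g\in M$ lie in an ideal $\mathfrak c$, then $g\in\mathfrak cM$. This is the injectivity of $\tau$ over $\Lambda/\mathfrak c$.

We construct elements $b_i\in M$ whose $i$-th coordinate is $1$ and whose earlier coordinates are $0$. Any such family is linearly independent. We enumerate $M$, and at each stage extend the family so that its span contains the next element.

Suppose $b_0,\dots,b_{s-1}$ have been chosen, and let $g$ be the next element of $M$. After subtracting a combination of these $b_i$, we may assume that its coordinates satisfy $g_0=\dots=g_{s-1}=0$.

Since $\Lambda$ is Noetherian, there is $s'>s$ such that $g_s,\dots,g_{s'-1}$ generate the same ideal $\mathfrak c$ as all the coordinates of $g$. By (a) and (b), there are $h_i\in M$ with
$$g-\sum_{s\le i<s'}g_iu_i=\sum_{s\le i<s'}g_ih_i.\tag{11}$$
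Setting the first $s'$ coordinates to zero is a linear map that preserves $M$, by (a). It fixes the left side of (11). So we may assume that the first $s'$ coordinates of every $h_i$ vanish.

Put $b_i=u_i+h_i$ for $s\le i<s'$. These elements have the required form, and $g=\sum_{s\le i<s'}g_ib_i$. Continuing in this way gives a basis of $M$. The union of these bases over all $\alpha$ is a basis of $F_\Lambda$.

Each stage is effective, given computable enumerations. From an expression for $g$ we find $m$ with $g\in F_{r,m}$, where $r=|\alpha|$. By (10), the finitely many nonzero coordinates of $g$ with $j\le m2^r$ generate $\mathfrak c$. This determines a valid $s'$. Equality in $M$ is decidable by Theorem C, so exhaustive search finds elements $h_i$ satisfying (11). ∎
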